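\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\mO}{\mathcal O}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Weyl law for $\dbar$]{A short proof of the Weyl law
for exponentially small singular values of the $\dbar$ operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitrik, Sj\"ostrand and Vogel proved a Weyl law for the exponentially small
singular values of the semiclassical $\dbar$ operator on weighted $L^2$ spaces
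over a compact Riemann surface. We give a short, elementary proof. The upper
bound follows from a change of weight and the Cauchy formula. The lower bound
follows from Riemann's inequality and the maximum principle, with truncated
meromorphic functions as quasimodes. Neither Bergman kernel asymptotics nor
free boundary regularity is needed. The non-degeneracy hypothesis on the weight
disappears, and we obtain a variational formula for the leading coefficient
which holds for every continuous weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The resolvent of a non-self-adjoint semiclassical operator can be very large
far from the spectrum. A basic cause is the presence of quasimodes at those
zeros of the principal symbol $p$ where $i^{-1}\{p,\overline p\}>0$. For
operators with analytic coefficients, the quasimodes are exponentially accurate
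\cite{DSZ} and give rise to exponentially small singular values. Counting these
singular values is a tunneling problem, which involves the regions where the
bracket has either sign.

A model for this problem is the operator
$P=e^{-\varphi/h}\circ h\dbar\circ e^{\varphi/h}$ on a compact Riemann surface,
for which the bracket has the sign of $\Delta\varphi$. Hitrik, Sj\"ostrand and
Vogel \cite{HSV} found the asymptotic number of singular values of $P$ in
$[0,e^{-\tau/h}]$, in terms of the solution of a double obstacle problem. The
aim of this paper is to give a simpler proof of their theorem. No result of
\cite{HSV} is used.

\subsection{The setting}
Let $M$ be a compact connected Riemann surface with a conformal metric. In a
holomorphic coordinate $z$, the area form and the Laplacian are
\[
\omega=g(z)\,L(dz),\qquad \Delta=4g(z)^{-1}\partial_z\partial_{\overline z},
\]
where $L(dz)$ is the Lebesgue measure. We write $s_\pm=\max(\pm s,0)$ and
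$\osc f=\max_Mf-\min_Mf$. All weights are real valued. For a weight
$\varphi\in C(M)$ and $0<h\le1$, the space $L^2_\varphi$ of functions $u$,
respectively of $(0,1)$-forms $\alpha$, has the norm
\[
\|u\|_\varphi^2=\int_M|u|^2e^{-2\varphi/h}\,\omega,\qquad
\|\alpha\|_\varphi^2=\frac1{2i}\int_Me^{-2\varphi/h}\,\alpha\wedge\overline\alpha .
\]
The operator $h\dbar$ between these spaces, with domain $H^1(M)$, is closed and
has a discrete sequence of singular values. For smooth $\varphi$ it is
unitarily equivalent to $P$. We let
\[
N_\varphi(\tau)=N([0,e^{-\tau/h}])
\]
be the number of its singular values in $[0,e^{-\tau/h}]$, counted with
multiplicity. By the min-max principle, $N_\varphi(\tau)$ is the largest
dimension of a subspace of $H^1(M)$ on which
\begin{equation}\label{minmax}
\|h\dbar u\|_\varphi\le e^{-\tau/h}\|u\|_\varphi .
\end{equation}

\subsection{The obstacle problem and the Weyl law}
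Given $\varphi\in C^\infty(M)$ and $\tau>0$, the double obstacle problem asks
for a weight $\psi\in H^2(M)\subset C(M)$ such that
\begin{equation}\label{obst}
\begin{cases}
\varphi-\tau\le\psi\le\varphi&\text{on }M,\\
\Delta\psi\ge0&\text{a.e. on }\{\psi>\varphi-\tau\},\\
\Delta\psi\le0&\text{a.e. on }\{\psi<\varphi\}.
\end{cases}
\end{equation}
The contact sets of a continuous $\psi$ lying between the two obstacles are
\[
M_+(\psi)=\{\psi=\varphi\},\qquad M_-(\psi)=\{\psi=\varphi-\tau\}.
\]

\begin{theo}\label{thm:weyl}
Let $\varphi\in C^\infty(M)$ and $0<\tau<\osc\varphi$. Then \eqref{obst} has a
unique solution $\psi$, which belongs to $W^{2,p}(M)$ for all $p<\infty$, and
\[
N([0,e^{-\tau/h}])=\frac1{2\pi h}\int_{M_+(\psi)}\Delta\varphi\,\omega
+\frac{o(1)}h,\qquad h\to0^+.
\]
\end{theo}

This is the Weyl law of \cite[Theorem 5]{HSV}, which is proved there under the
additional hypothesis
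\begin{equation}\label{nondeg}
d\Delta\varphi\neq0\quad\text{on}\quad\gamma=(\Delta\varphi)^{-1}(0).
\end{equation}
We shall obtain it together with a second description of the leading
coefficient. For $\varphi\in C(M)$ and $\tau>0$, set
\begin{equation}\label{defV}
V_\varphi(\tau)=\inf\Big\{\int_M(\Delta u)_+\,\omega\,;\
u\in C^\infty(M;\RR),\ \osc(\varphi-u)<\tau\Big\}.
\end{equation}

\begin{theo}\label{thm:var}
Let $\varphi\in C(M)$. Then $V_\varphi$ is convex on $(0,\infty)$, and
\[
\lim_{h\to0^+}2\pi h\,N_\varphi(\tau)=V_\varphi(\tau),\qquad\tau>0.
\]
The convergence is uniform on $[\tau_0,\infty)$ for each $\tau_0>0$.
\end{theo}

\subsection{Comparison weights and small decay rates}
The formula \eqref{defV} also gives quick access to the other estimates of
\cite{HSV}.

\begin{theo}\label{thm:weights}
Let $\varphi\in C^\infty(M)$, $\tau>0$, and let $\psi\in C(M)$ satisfy
$\varphi-\tau\le\psi\le\varphi$.
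\begin{enumerate}
\item[(i)] If $\psi$ is superharmonic on $\{\psi<\varphi\}$, then
$V_\varphi(\tau)\le\int_{M_+(\psi)}(\Delta\varphi)_+\,\omega$.
\item[(ii)] If $\psi$ is subharmonic on $\{\psi>\varphi-\tau\}$, then
$V_\varphi(\tau)\ge\int_{\inte M_+(\psi)}\Delta\varphi\,\omega$.
\end{enumerate}
\end{theo}

Combined with Theorem \ref{thm:var}, this yields the upper and lower bounds of
\cite[Theorems 2 and 3]{HSV}, with no assumption on the contact sets.

\begin{theo}\label{thm:thin}
Let $\varphi\in C^\infty(M)$ satisfy \eqref{nondeg}. Then, as $\tau\to0^+$,
\[
V_\varphi(\tau)=\int_M(\Delta\varphi)_+\,\omega
-\frac12\Big(\frac{3\tau}2\Big)^{2/3}\int_\gamma|\nabla\Delta\varphi|^{1/3}\,dx
+\mO(\tau),
\]
where $dx$ is the arc length on $\gamma$.
\end{theo}

This is the two-term expansion in \cite[Theorem 6]{HSV}. We do not reproduce
the approximation of the contact set to all orders, which is also constructed
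there.

\subsection{Relation to earlier work}
The Weyl law was first obtained by Sj\"ostrand and Vogel \cite{SV}, for the
weight $\sin(\operatorname{Im}z)$ on a torus. The general statement, and the
discovery that it is governed by \eqref{obst}, are due to \cite{HSV}. The proof
given there uses H\"ormander's $L^2$ estimates, the asymptotic expansion and the
off-diagonal decay of Bergman kernels, and trace class estimates for Toeplitz
operators. To make its upper and lower bounds agree, it also needs the free
boundaries $\partial M_\pm(\psi)$ to have measure zero, which is deduced from
\eqref{nondeg} and the regularity theory of obstacle problems. All of these
steps are avoided here. For related logarithmic asymptotics of exponentially
small eigenvalues, see Berman \cite{Be14} and Finski \cite{Fi}.

The ingredients of our proof have classical antecedents. Proposition
\ref{prop:local} below is a special case of the eigenvalue bound behind
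Demailly's holomorphic Morse inequalities \cite{De}. We prove it from scratch,
adapting the mean value argument of Berman \cite{Be04}, which in turn builds on
work of Berndtsson \cite{Br}. The oscillation of a weight was used to bound the
lowest eigenvalue of the Pauli operator in \cite{EKP,HS}. Placing poles
according to an extremal measure and applying the maximum principle is a
standard device in rational approximation \cite{Wa} and in the theory of widths
of spaces of holomorphic functions \cite{Wi,FM}. Penalization is a textbook
method for obstacle problems \cite[Chapter IV]{KS}, and another form of it is
used in \cite{HSV}. What appears to be new is the use of meromorphic quasimodes
in this problem, and the observation that the resulting lower bound meets the
Morse bound once the latter is optimized over the weight.

\subsection{Organization of the paper}
Section \ref{sec:bounds} contains the two estimates on which everything rests.
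Changing the weight by a function of oscillation $\delta$ changes the decay
rates by at most $\delta$, so that a purely local count gives the upper bound
$V_\varphi(\tau)$. For the lower bound we take a solution $\psi$ of
\eqref{obst} and distribute about $(2\pi h)^{-1}\int(\Delta\psi)_-\,\omega$
poles over $M_-(\psi)$. Relative to $e^{\psi/h}$, a meromorphic function with
these poles is largest on $M_+(\psi)$, so cutting it off near $M_-(\psi)$
produces an error of relative size about $e^{-\tau/h}$. In Section
\ref{sec:opt} we solve \eqref{obst} and prove Theorems \ref{thm:weyl} and
\ref{thm:var}. Section \ref{sec:cons}, which is not needed for the Weyl law,
contains the proofs of Theorems \ref{thm:weights} and \ref{thm:thin}.

\section{Two bounds on the counting function}\label{sec:bounds}

\subsection{The upper bound}
For any two continuous weights we have
\[
\|h\dbar u\|_\psi\le e^{\max(\varphi-\psi)/h}\|h\dbar u\|_\varphi,\qquad
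\|u\|_\varphi\le e^{-\min(\varphi-\psi)/h}\|u\|_\psi .
\]
Hence, by \eqref{minmax},
\begin{equation}\label{change}
N_\varphi(\tau)\le N_\psi\big(\tau-\osc(\varphi-\psi)\big).
\end{equation}
It is therefore enough to have a bound which ignores the value of the decay
rate.

\begin{prop}\label{prop:local}
Let $\psi\in C^\infty(M)$ and $\delta>0$. Then
\[
\limsup_{h\to0^+}2\pi h\,N_\psi(\delta)\le\int_M(\Delta\psi)_+\,\omega .
\]
\end{prop}

\begin{proof}
Fix $R\ge1$ and put $r=Rh^{1/2}$. Split $M$ into finitely many Borel sets, each
relatively compact in a coordinate chart, and at a point $z$ use the chart
attached to the set containing $z$. The estimates below are uniform in $z$ as
$h\to0^+$, with $R$ fixed.

Taylor's formula gives
$\psi(z+w)=\operatorname{Re}q_z(w)+\lambda|w|^2+\mO(|w|^3)$, where
\[
q_z(w)=\psi(z)+2\psi'_z(z)w+\psi''_{zz}(z)w^2,\qquad
\lambda=\lambda(z)=\tfrac14g(z)\Delta\psi(z).
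\]
It follows that
\begin{equation}\label{taylor}
|e^{-q_z(w)/h}|=(1+o(1))\,e^{\lambda|w|^2/h}\,e^{-\psi(z+w)/h},\qquad|w|\le r,
\end{equation}
and here $e^{\lambda|w|^2/h}=\mO_R(1)$. Let $\rho_z$ be the radial probability
density on the disc $|w|<r$ given by
\[
\rho_z(w)=\frac{e^{-2\lambda|w|^2/h}}{I(z)},\qquad
I(z)=\pi h\int_0^{R^2}e^{-2\lambda s}\,ds .
\]
The inequality $t/(1-e^{-t})\le t_++1$, with $t=2\lambda R^2$, shows that
\begin{equation}\label{I}
\frac1{g(z)I(z)}\le\frac{2\lambda_++R^{-2}}{\pi h\,g(z)}
\le\frac{(\Delta\psi(z))_++CR^{-2}}{2\pi h},
\end{equation}
with $C$ independent of $R$. Define
\[
Tu(z)=\int_{|w|<r}u(z+w)\,e^{-q_z(w)/h}\rho_z(w)\,L(dw).
\]

We first show that $Tu$ is close to $e^{-\psi/h}u$ when $\dbar u$ is small. For
smooth $v$ and $0<s<r$, the Cauchy--Pompeiu formula gives
\[
\Big|v(0)-\frac1{2\pi}\int_0^{2\pi}v(se^{i\theta})\,d\theta\Big|
\le\frac1\pi\int_{|w|<r}|\partial_{\overline w}v|\,\frac{L(dw)}{|w|}.
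\]
Take $v(w)=u(z+w)e^{-q_z(w)/h}$, with $u\in C^\infty(M)$, and average in $s$
against $\rho_z$. Since $q_z$ is holomorphic, \eqref{taylor} yields
\[
|e^{-\psi(z)/h}u(z)-Tu(z)|\le\mO_R(1)\int_{|w|<r}
\big|(e^{-\psi/h}\partial_{\overline z}u)(z+w)\big|\,\frac{L(dw)}{|w|}.
\]
The integral of $1/|w|$ over the disc is $2\pi r$, so by Young's inequality in
each chart,
\begin{equation}\label{repro}
\|e^{-\psi/h}u-Tu\|_{L^2(M,\omega)}\le\mO_R(h^{-1/2})\,\|h\dbar u\|_\psi .
\end{equation}

Now let $e_1,\dots,e_N$, $N=N_\psi(\delta)$, be singular states, orthonormal in
$L^2_\psi$, associated with the singular values in $[0,e^{-\delta/h}]$. They are
smooth by ellipticity, and \eqref{repro} gives
$\|Te_j\|^2_{L^2(M,\omega)}\ge1-o(1)$, uniformly in $j$. On the other hand, for
fixed $z$, the map $u\mapsto Tu(z)$ is a linear form on $L^2_\psi$. By
\eqref{taylor}, the square of its norm is
\[
\frac{1+o(1)}{g(z)}\int_{|w|<r}e^{2\lambda|w|^2/h}\rho_z(w)^2\,L(dw)
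=\frac{1+o(1)}{g(z)I(z)},
\]
and this bounds $\sum_j|Te_j(z)|^2$, by Bessel's inequality. Integrating in $z$
and using \eqref{I}, we get
\[
(1-o(1))N\le\frac{1+o(1)}{2\pi h}\int_M\big((\Delta\psi)_++CR^{-2}\big)\,\omega .
\]
Let $h\to0^+$ and then $R\to\infty$.
\end{proof}

If $u$ is admissible in \eqref{defV}, we may apply \eqref{change} and
Proposition \ref{prop:local} with $\psi=u$ and $\delta=\tau-\osc(\varphi-u)>0$.
Taking the infimum over $u$ gives
\begin{equation}\label{upper}
\limsup_{h\to0^+}2\pi h\,N_\varphi(\tau)\le V_\varphi(\tau),\qquad
\varphi\in C(M),\ \tau>0.
\end{equation}

\subsection{The lower bound}
We use two classical facts.

\smallskip\noindent
\emph{Riemann's inequality} \cite[\S16]{Fo}. For points $a_1,\dots,a_n\in M$,
not necessarily distinct, the meromorphic functions whose divisor of poles is
at most $a_1+\dots+a_n$ form a vector space of dimension at least
$n+1-\mathfrak g$, where $\mathfrak g$ is the genus of $M$.

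\smallskip\noindent
\emph{The Green function} \cite[Chapter 4]{Au}. There is a function $G(x,y)$,
smooth off the diagonal of $M\times M$, such that
$(\Delta G(\cdot,y))\,\omega=\delta_y-\omega/\vol(M)$. In a coordinate $z$
centered at $y$, the function $G(\cdot,y)-(2\pi)^{-1}\log|z|$ is smooth near
$y$. The integral operator with kernel $G$ maps $L^2(M)$ to $H^2(M)$.

\begin{prop}\label{prop:lower}
Let $\varphi\in C^\infty(M)$ and $0<\tau<\sigma$. If $\psi$ solves \eqref{obst}
with $\sigma$ in place of $\tau$, then
\[
\liminf_{h\to0^+}2\pi h\,N_\varphi(\tau)\ge\int_M(\Delta\psi)_+\,\omega .
\]
\end{prop}

\begin{proof}
The measures $\mu_\pm=(\Delta\psi)_\pm\,\omega$ have the same mass $m$, since
$\int\Delta\psi\,\omega=0$, and we may assume that $m>0$. Let
$K_\pm=\supp\mu_\pm$. By \eqref{obst},
\begin{equation}\label{contact}
\psi=\varphi\ \text{ on }K_+,\qquad\psi=\varphi-\sigma\ \text{ on }K_- .
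\end{equation}

\smallskip\noindent
1. \emph{Choice of the poles.} Choose $a_1,a_2,\ldots\in K_-$ such that
$n^{-1}\sum_{j\le n}\delta_{a_j}\to\mu_-/m$ weakly. Almost every sequence of
independent points with law $\mu_-/m$ will do, by the law of large numbers
applied to a countable dense subset of $C(K_-)$. Put
\[
n=\Big\lfloor\frac m{2\pi h}\Big\rfloor,\qquad
\nu_h=2\pi h\sum_{j=1}^n\delta_{a_j},\qquad
\psi_h=\psi+\int_MG(\cdot,y)\,(\mu_--\nu_h)(dy).
\]
Then $\nu_h\to\mu_-$ weakly as $h\to0^+$. If $S\subset M\setminus K_-$ is
compact, the functions $G(x,\cdot)$, $x\in S$, form a compact subset of
$C(K_-)$. Hence
\begin{equation}\label{conv}
\psi_h\to\psi\quad\text{uniformly on compact subsets of }M\setminus K_- .
\end{equation}
Moreover,
\begin{equation}\label{lap}
(\Delta\psi_h)\,\omega=\mu_+-\nu_h-c_h\,\omega,\qquad
c_h=\frac{m-2\pi hn}{\vol(M)}\ge0 .
\end{equation}
Let $E_h$ be the space of meromorphic functions whose divisor of poles is at
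most $a_1+\dots+a_n$, so that $\dim E_h\ge n+1-\mathfrak g$.

\smallskip\noindent
2. \emph{The maximum principle.} Let $0\ne f\in E_h$ and put
$F=|f|e^{-\psi_h/h}$. Consider a point which occurs $k\ge0$ times among
$a_1,\dots,a_n$, and a coordinate $z$ centered there. Near that point we can
write
\[
\log F=\log|z^kf|-h^{-1}\big(\psi_h+hk\log|z|\big).
\]
Here $z^kf$ is holomorphic. The function $\psi_h+hk\log|z|$ is continuous, and
by \eqref{lap} it is superharmonic outside $K_+$. Thus $F$ extends continuously
to $M$, and $\log F$ is subharmonic on $M\setminus K_+$. If $F$ has its maximum
at a point outside $K_+$, it is constant on the corresponding component of
$M\setminus K_+$, whose boundary is a non-empty subset of $K_+$. In any case,
\begin{equation}\label{max}
A:=\max_MF=F(x_0)\quad\text{for some }x_0\in K_+ .
\end{equation}

\smallskip\noindent
3. \emph{The quasimodes.} Fix $\eps>0$ with $4\eps<\sigma-\tau$. By
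\eqref{contact}, the open set $U=\{\psi<\varphi-\sigma+\eps\}$ contains $K_-$
and is disjoint from $K_+$. Choose $\chi\in C^\infty(M;[0,1])$ with $\chi=0$
near $K_-$ and $\supp(1-\chi)\subset U$. Then $\chi=1$ near $K_+$, and $\chi f$
is smooth. By \eqref{conv}, we have $|\psi_h-\psi|\le\eps$ on $\supp\chi$ for
small $h$. Below, $C$ denotes constants independent of $h$ and $f$.

On $\supp d\chi\subset U\cap\supp\chi$ we have
$|f|\le Ae^{\psi_h/h}\le Ae^{(\varphi-\sigma+2\eps)/h}$. Therefore
\begin{equation}\label{q1}
\|h\dbar(\chi f)\|_\varphi=\|hf\,\dbar\chi\|_\varphi\le CA\,e^{(2\eps-\sigma)/h}.
\end{equation}
Next, \eqref{contact} and \eqref{max} give
$|f(x_0)|\ge Ae^{(\varphi(x_0)-\eps)/h}$. Since $K_+$ is compact, there is a
coordinate disc centered at $x_0$, of size independent of $x_0$ and $h$, on
which $\chi=1$ and $\varphi\le\varphi(x_0)+\eps$. The mean value inequality for
$|f|^2$ on this disc gives
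\begin{equation}\label{q2}
\|\chi f\|_\varphi\ge C^{-1}|f(x_0)|\,e^{-(\varphi(x_0)+\eps)/h}
\ge C^{-1}A\,e^{-2\eps/h}.
\end{equation}
As $4\eps-\sigma<-\tau$, it follows from \eqref{q1} and \eqref{q2} that
\eqref{minmax} holds on the space $\chi E_h$ for all small $h$. The map
$f\mapsto\chi f$ is injective by \eqref{q2}, so
$N_\varphi(\tau)\ge n+1-\mathfrak g$. Since $2\pi hn\to m$, the proposition
follows.
\end{proof}

\section{The optimal weight and the Weyl law}\label{sec:opt}

\subsection{Solving the obstacle problem}
We use the standard $L^p$ and Schauder estimates for $\Delta$, and the compact
embedding $H^2(M)\subset C^{0,1/2}(M)$. We also use the fact that the gradient
of an $H^1$ function vanishes almost everywhere on each of its level sets
\cite[Lemma 7.7]{GT}.

\begin{prop}\label{prop:obst}
Let $\varphi\in C^\infty(M)$ and $\tau>0$. Then \eqref{obst} has a solution in
$\bigcap_{p<\infty}W^{2,p}(M)$. Every solution satisfies
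\begin{equation}\label{mass}
(\Delta\psi)_+=1_{M_+(\psi)}\,\Delta\varphi\quad\text{a.e.}
\end{equation}
If $\tau<\osc\varphi$, the solution is unique.
\end{prop}

\begin{proof}
Let $\beta(s)=s_+-(s+\tau)_-$. This function is Lipschitz and non-decreasing,
and $|\beta(s)|$ is the distance from $s$ to $[-\tau,0]$. For $\eps>0$, the
functional
\[
u\mapsto\int_M\big(|\nabla u|^2+\eps^{-1}\beta(u-\varphi)^2\big)\,\omega
\]
is convex, continuous and coercive on $H^1(M;\RR)$. It therefore has a
minimizer $u_\eps$, which satisfies
\begin{equation}\label{pen}
\Delta u_\eps=\eps^{-1}\beta(u_\eps-\varphi).
\end{equation}
We get $u_\eps\in H^2\subset C^{0,1/2}$, and then $u_\eps\in C^2$. By
\eqref{pen}, $\Delta u_\eps$ is a non-decreasing function of $u_\eps-\varphi$.
So it attains its maximum at a maximum point of $u_\eps-\varphi$, and at such a
point $\Delta u_\eps\le\Delta\varphi$. Arguing in the same way at a minimum, and
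using \eqref{pen} again, we obtain
\[
|\Delta u_\eps|\le C:=\max_M|\Delta\varphi|,\qquad
\varphi-\tau-C\eps\le u_\eps\le\varphi+C\eps .
\]
Along a sequence $\eps\to0$, the functions $u_\eps$ thus converge weakly in
$H^2$ and uniformly to some $\psi$, with $\varphi-\tau\le\psi\le\varphi$ and
$|\Delta\psi|\le C$. In particular $\psi\in W^{2,p}$ for all $p<\infty$. On a
compact subset of $\{\psi>\varphi-\tau\}$ we eventually have
$u_\eps>\varphi-\tau$, and hence $\Delta u_\eps\ge0$. This gives the second line
of \eqref{obst}, and the third is obtained in the same way.

For any solution $\psi$, we have $\Delta\psi\ge0$ a.e.\ on $M_+(\psi)$ and
$\Delta\psi\le0$ a.e.\ elsewhere. Applying the level set property to
$\psi-\varphi$ and then to its first derivatives, we find that
$\Delta\psi=\Delta\varphi$ a.e.\ on $M_+(\psi)$. This proves \eqref{mass}.

Finally, let $\psi_1,\psi_2$ be two solutions and $v=\psi_1-\psi_2$. By
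\eqref{obst}, $v\Delta\psi_1\ge0\ge v\Delta\psi_2$ a.e. Hence
$\int|\nabla v|^2\omega=-\int v\Delta v\,\omega\le0$, and $v$ is constant. If
$v\ne0$, then $\Delta\psi_1$ does not change sign. It follows that $\psi_1$ is
constant, which forces $\osc\varphi\le\tau$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:weyl} and \ref{thm:var}}
The function $V_\varphi$ is finite, since $C^\infty(M)$ is dense in $C(M)$. It
is convex, since both $\int(\Delta u)_+\,\omega$ and $\osc(\varphi-u)$ are convex
functions of $u$. Hence it is continuous on $(0,\infty)$. It follows that
\begin{equation}\label{relax}
V_\varphi(\tau)\le\int_M(\Delta u)_+\,\omega\quad\text{whenever}\quad
u\in H^2(M;\RR),\ \osc(\varphi-u)\le\tau .
\end{equation}
Indeed, approximating $u$ by smooth functions in $H^2$, and so uniformly, gives
this bound for $V_\varphi(\sigma)$ for each $\sigma>\tau$.

Assume first that $\varphi$ is smooth. For $\sigma>0$, let $\psi_\sigma$ be a
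solution of \eqref{obst} with $\sigma$ in place of $\tau$, and put
$m(\sigma)=\int(\Delta\psi_\sigma)_+\,\omega$. Combining \eqref{relax},
Proposition \ref{prop:lower} and \eqref{upper}, we get for all $0<\tau<\sigma$,
\begin{equation}\label{chain}
V_\varphi(\sigma)\le m(\sigma)\le\liminf_{h\to0^+}2\pi h\,N_\varphi(\tau)
\le\limsup_{h\to0^+}2\pi h\,N_\varphi(\tau)\le V_\varphi(\tau).
\end{equation}
Letting $\sigma\downarrow\tau$ shows that
$2\pi hN_\varphi(\tau)\to V_\varphi(\tau)$. Letting instead $\tau\uparrow\sigma$
shows that $m=V_\varphi$. By \eqref{mass}, we conclude that
\[
\lim_{h\to0^+}2\pi h\,N_\varphi(\tau)=V_\varphi(\tau)
=\int_{M_+(\psi_\tau)}\Delta\varphi\,\omega .
\]
Together with Proposition \ref{prop:obst}, this proves Theorem \ref{thm:weyl}.

Now let $\varphi$ be continuous. Given $\delta>0$, take a smooth weight
$\widetilde\varphi$ with $\osc(\varphi-\widetilde\varphi)\le\delta$. Then
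$N_\varphi(\tau)\ge N_{\widetilde\varphi}(\tau+\delta)$ by \eqref{change}, so
\[
\liminf_{h\to0^+}2\pi h\,N_\varphi(\tau)\ge V_{\widetilde\varphi}(\tau+\delta)
\ge V_\varphi(\tau+2\delta).
\]
Letting $\delta\to0$ and recalling \eqref{upper}, we get the limit in Theorem
\ref{thm:var}. It is uniform on $[\tau_0,\infty)$ because $N_\varphi$ is
non-negative and non-increasing in $\tau$, while $V_\varphi$ is continuous and
vanishes for $\tau>\osc\varphi$. \qed

\section{Consequences of the variational formula}\label{sec:cons}

In this section $\varphi$ is smooth, and inequalities involving $\Delta$ are
understood in the sense of distributions.

\subsection{Comparison weights}
We need the following form of Kato's inequality \cite{Ka}.

\begin{lemm}\label{lem:kato}
Let $w\in C(M;\RR)$ and $f\in L^\infty(M;\RR)$. If $\Delta w\ge f$ on
$\{w>0\}$, then $\Delta(w_+)\ge1_{\{w>0\}}f$ on $M$.
\end{lemm}

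\begin{proof}
Let $\Phi$ be smooth and convex, vanishing on $(-\infty,\eps]$ for some
$\eps>0$. For smooth $v$ we have $\Delta\Phi(v)\ge\Phi'(v)\Delta v$, with
$\Phi'\ge0$. Apply this to mollifications of $w$ in a chart contained in
$\{w>0\}$, where $4\partial_z\partial_{\overline z}w\ge gf$. In the limit we get
$\Delta\Phi(w)\ge\Phi'(w)f$ on $\{w>0\}$. Both sides vanish on $\{w<\eps\}$, so
the inequality holds on $M$. Now let $\Phi'$ increase to $1_{(0,\infty)}$.
\end{proof}

\begin{lemm}\label{lem:comp}
Let $\psi\in C(M)$ satisfy $\varphi-\tau\le\psi\le\varphi$, and suppose that
$\Delta\psi\ge f$ on $\{\psi>\varphi-\tau\}$, where $f\in L^\infty(M;\RR)$. Then
\[
V_\varphi(\tau)\ge\int_{M_+(\psi)}f\,\omega
-\int_{\{\varphi-\tau<\psi<\varphi\}}|f|\,\omega .
\]
\end{lemm}

\begin{proof}
Let $u$ be admissible in \eqref{defV}. After adding a constant, we have
$\varphi-\tau<u<\varphi$. Then $w=\psi-u$ satisfies
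$M_+(\psi)\subset\{w>0\}\subset\{\psi>\varphi-\tau\}$. Apply Lemma
\ref{lem:kato} with $f-\Delta u$ in place of $f$, and test against the function
$1$. This gives
$\int_{\{w>0\}}f\,\omega\le\int_{\{w>0\}}\Delta u\,\omega\le\int_M(\Delta u)_+\,\omega$,
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
(i) Lemma \ref{lem:kato}, with $w=\varphi-\psi$ and $f=\Delta\varphi$, gives
$\Delta\psi\le b:=1_{M_+(\psi)}(\Delta\varphi)_+$. The smooth functions
$u_t=e^{t\Delta}\psi$ tend to $\psi$ uniformly as $t\to0^+$, and
$(\Delta u_t)_+\le e^{t\Delta}b$. The heat flow preserves integrals, so
$V_\varphi(\sigma)\le\int b\,\omega$ for every $\sigma>\tau$. Let
$\sigma\downarrow\tau$.

(ii) On $\{\psi>\varphi-\tau\}$, the distribution $\Delta\psi$ is a positive
measure, and it agrees with $\Delta\varphi$ on $\inte M_+(\psi)$. So Lemma
\ref{lem:comp} applies with $f=1_{\inte M_+(\psi)}\Delta\varphi$.
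\end{proof}

\subsection{Small decay rates}
We test with a cubic profile in a thin band around $\gamma$. This is the
leading term of the construction in \cite[Section 4]{HSV}.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Near $\gamma$, use Fermi coordinates $(x,y)$, where $x$ is the arc length along
$\gamma$ and $y$ is the distance to $\gamma$, taken with the sign of
$\Delta\varphi$. The metric is $J^2dx^2+dy^2$ with $J=1+\mO(y)$, and
$\Delta\varphi=b(x)y+\mO(y^2)$, where $b=|\nabla\Delta\varphi|>0$ on $\gamma$.
For small $\tau=\eps^3$, put
\[
a(x)=\Big(\frac{3\tau}{2b(x)}\Big)^{1/3},\qquad B=\{|y|<a(x)\},\qquad
W(t)=\frac{2-3t+t^3}4 .
\]
Let $t=y/a(x)$ on $B$, and $t=\pm1$ on $\{\pm\Delta\varphi>0\}\setminus B$. Set
$\psi=\varphi-\tau W(t)$. On $[-1,1]$, the function $W$ decreases strictly from
$1$ to $0$, with $W'(\pm1)=0$. Thus $\psi\in C^{1,1}(M)$ lies between the two
obstacles, and
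\[
M_\pm(\psi)=\{\pm\Delta\varphi>0\}\setminus B .
\]
On $B$ we have $\partial_xt,\ \partial_x^2t=\mO(1)$ and
$\partial_yt=1/a=\mO(\eps^{-1})$, so that
\[
\Delta\psi=by-\tau a^{-2}W''(t)+\mO(\eps^2)
=\Big(b-\frac{3\tau}{2a^3}\Big)y+\mO(\eps^2)=\mO(\eps^2).
\]
As $\vol(B)=\mO(\eps)$, we get $\int_B|\Delta\psi|\,\omega=\mO(\tau)$. Outside
$B$, we have $\Delta\psi=\Delta\varphi$ a.e. Now \eqref{relax}, with $u=\psi$,
and Lemma \ref{lem:comp}, with $f=\Delta\psi$, give
\[
V_\varphi(\tau)=\int_{M_+(\psi)}\Delta\varphi\,\omega+\mO(\tau)
=\int_M(\Delta\varphi)_+\,\omega-\frac12\int_\gamma b\,a^2\,dx+\mO(\tau).
\]
Since $ba^2=(3\tau/2)^{2/3}b^{1/3}$, the theorem follows.
\end{proof}

\end{document}
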